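\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\begin{center}
{\large\bf Two Parameter Fleming--Viot Processes With General Mutation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The Fleming--Viot process describes the distribution of types in a large
population under resampling and an arbitrary mutation mechanism. Its two
parameter counterpart, whose allele frequencies follow Petrov's
$PD(\alpha,\theta)$ diffusion, has been available only when new types are
drawn independently of their parents. In this article we construct it for
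every mutation semigroup on a compact type space and all $0<\alpha<1$,
$\theta>-\alpha$, as the unique solution of an explicit martingale problem.
Mutation acts through the $\alpha$-diversity of the population instead of its
mass. These processes are the limits of a Moran model with $N$ individuals,
which has a phase transition at mutation strength $N^{-\alpha}$. Above this
scale every uniquely ergodic mutation kernel, reversible or not, leads to the
two parameter Dirichlet process. At this scale the limit is irreversible
whenever mutation acts at equilibrium. The main tool is a moment formula in
which each lineage mutates on the clock of a local time.
\end{quote}

\section{Introduction}

Kingman's Poisson--Dirichlet distribution \cite{Ki} is the equilibrium law of
the ranked allele frequencies in a large neutral population. Giving the
alleles independent types with law $\nu_0$ produces Ferguson's Dirichlet
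process \cite{Fe}. Both are special equilibria within a much larger theory.
Let $S$ be a compact metric space and let $B$ generate a Feller semigroup on
$C(S)$. Write $\la f,\mu\ra$ or $\mu(f)$ for $\int f\,d\mu$, and
$\la f,g\ra_\mu$ for the covariance of $f$ and $g$ under $\mu$. The
Fleming--Viot process with mutation operator $B$ (\cite{FV,EK93}) is the
unique continuous probability-valued process such that, for $f\in D(B)$,
\begin{equation}\label{FV}
\la f,\mu_t\ra-\int_0^t\la Bf,\mu_s\ra\,ds
\end{equation}
is a martingale with quadratic variation $\int_0^t\la f,f\ra_{\mu_s}ds$. The
Dirichlet process is the equilibrium for the parent independent operator
$Bf=\frac\theta2(\nu_0(f)-f)$. Among irreducible mutation operators, only
those of this form give a reversible process (\cite{LSY}).

For $0<\alpha<1$ and $\theta>-\alpha$, take independent variables $U_k$ with
laws $Beta(1-\alpha,\theta+k\alpha)$, and let $\rho_1\ge\rho_2\ge\cdots$ be
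the ranked values of $U_k\prod_{i<k}(1-U_i)$. The law of $(\rho_i)$ is the two
parameter Poisson--Dirichlet distribution $PD(\alpha,\theta)$ (\cite{PY}). If
the $\xi_i$ are i.i.d.\ with law $\nu_0$ and independent of $(\rho_i)$, the law
of $\sum_i\rho_i\delta_{\xi_i}$ is the two parameter Dirichlet process, or
Pitman--Yor process, $\Pi_{\alpha,\theta,\nu_0}$. Rare alleles are now
abundant. The limit of $\Gamma(1-\alpha)h^\alpha\#\{i:\rho_i>h\}$ as
$h\to0$ exists, and is called the $\alpha$-diversity (\cite{Pi}). Petrov
\cite{Pe} constructed a diffusion with reversible measure $PD(\alpha,\theta)$
and generator
\begin{equation}\label{A}
A=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\frac{\partial^2}{\partial x_i\partial x_j}
-\frac12\sum_i(\alpha+\theta x_i)\frac{\partial}{\partial x_i}.
\end{equation}

Feng and Sun \cite{FS10} studied this unlabeled model with Dirichlet forms and
asked for the corresponding measure-valued process. They treated a case with
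$\alpha=1/2$ in \cite{FS19}. Forman, Rizzolo, Shi and Winkel
\cite{FRSW1,FRSW2} built such a process for $\theta\ge0$ from marked stable
L\'evy processes; see also \cite{SW}. Its stationary law is
$\Pi_{\alpha,\theta,\nu_0}$ and its ranked masses follow (\ref{A}), but the
construction does not provide a generator. Recently Feng and Sun \cite{FS26}
obtained a labeled model with an explicit generator, in which the diversity
appears, by replacing the Wright--Fisher covariance with a smaller one. For
$\alpha=0$, alleles carrying finitely many marks are studied in \cite{CR}.
In these two parameter models a new allele receives an independent type. To
our knowledge there has been no counterpart of (\ref{FV}) for a general
mutation operator, not even for a mutation matrix on a finite set.

In this article we give that counterpart. It consists in keeping the
Wright--Fisher covariance and replacing (\ref{FV}) with
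\begin{equation}\label{new}
\la f,\mu_t\ra-\lim_{h\to0}\Gamma(1-\alpha)h^\alpha
\int_0^t\sum_{i:\,x_i(s)>h}Bf(\xi_i(s))\,ds,
\end{equation}
where $x_i(s)$ and $\xi_i(s)$ are the frequencies and types of the alleles.
In Section 2 we show that the resulting martingale problem has an explicit
generator and is well posed, and we find its moments. In Section 3 we derive
it from a Moran model in which each new allele inherits a mutated type from its
parent. For finite $S$ we obtain all possible limits of that model. Section 4
concerns equilibria. For $\alpha>0$ the two parameter Dirichlet process turns
out not to require parent independence: it is the limiting equilibrium for
\emph{every} fixed uniquely ergodic Feller kernel. The reason is that a lineage
passes through order $N^\alpha$ alleles per unit time. Dependence on the parent
survives at mutation strength $N^{-\alpha}$, and there it destroys
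reversibility. An auxiliary result at the end recovers the classical process
(\ref{FV}), with arbitrary $B$, in the limit $\alpha\uparrow1$.

Several ingredients have earlier sources. The view of diversity as a local
time, and the genealogy in which every allele founds new alleles at rate
$\alpha$, come from \cite{FPRW,RW}. Mutations at birth in splitting trees are
studied in \cite{De}. Our generator has a boundary condition of Wentzell type
\cite{We}, and the link between boundary local times and fractional operators
goes back to \cite{MO}. The proofs below do not use the results of these papers.

\section{Labeled Model}

Throughout, $0<\alpha<1$, $\theta>-\alpha$, $S$ is a compact metric space,
$\|\cdot\|$ is the supremum norm, and
$$
\gamma=\frac{(1+\alpha)(\alpha+\theta)}2,\qquad
\kappa=\frac{\alpha(1+\alpha)}{2\Gamma(1-\alpha)}.
$$
Let $\overline\nabla_\infty$ be the set of sequences
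$x_1\ge x_2\ge\cdots\ge0$ with sum at most one, and $\nabla_\infty$ the subset
with sum one. Let $\mathcal P$ be the algebra generated by $1$ and the power sums
$\sum_ix_i^m$, $m\ge2$. For $u\in\mathcal P$, the function $Au$ is computed on
$\nabla_\infty$ and extended by continuity. We use two known facts.
\begin{itemize}
\item[(P)] (Petrov \cite{Pe}) The closure of $(A,\mathcal P)$ generates a
Feller diffusion on $\overline\nabla_\infty$, whose only stationary law is
$PD(\alpha,\theta)$. In particular the martingale problem for $(A,\mathcal P)$
is well posed.
\item[(E)] (Ethier \cite{Et}) From any initial point, this diffusion almost
surely lies in $\nabla_\infty$ at all times $t>0$.
\end{itemize}

Different alleles may have the same type. We therefore describe a population
by the joint law of the allele frequency and the type of a random individual.
Let $E$ be the set of probability measures on $[0,1]\times S$ of the form
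$$
\eta=\sum_ix_i\delta_{(x_i,\xi_i)}+\delta_0\otimes\nu .
$$
The last term is called the dust, and $E_0$ is the set of states without dust.
A probability measure $\eta$ is in $E$ exactly when $x^{-1}\eta$ is integer
valued on $\{x>0\}$. Hence $E$ is compact in the weak topology. The states in
$E_0$ with finitely many alleles are dense. The $S$-marginal of $\eta$ is the
type distribution, and is always denoted by $\mu$.

For a function $\phi(x,\xi)$, with primes denoting derivatives in $x$, put
$\hat\phi=(x\phi)'$ and
\begin{equation}\label{G}
G\phi=\frac12(1-x)\hat\phi'+\frac{\alpha+\theta x}{2x}\big(\phi(0,\xi)-\hat\phi\big),
\end{equation}
extended to $x=0$ by continuity. For $f=f(\xi)$ and $p\ge1$ we have $Gf=0$ and
\begin{equation}\label{mon}
G(x^\alpha f)=-\gamma x^\alpha f,\qquad
G(x^pf)=\frac{p+1}2\big\{(p-\alpha)x^{p-1}-(p+\theta)x^p\big\}f.
\end{equation}
For a continuous adapted $E$-valued process $\eta$, set
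$$
M_t(\phi)=\la\phi,\eta_t\ra-\la\phi,\eta_0\ra-\int_0^t\la G\phi,\eta_s\ra\,ds .
$$
By a \emph{$\phi$-martingale} we mean a continuous martingale with quadratic
variation $\int_0^t\la\hat\phi,\hat\phi\ra_{\eta_s}ds$. Let $\mathcal C_0$ be
the span of the functions $x^nf$, with $n=1,2,\dots$ and $f\in C(S)$. We call
$\eta$ \emph{admissible} if $M(\phi)$ is a $\phi$-martingale for every
$\phi\in\mathcal C_0$. This expresses that existing alleles keep their types and
evolve according to (\ref{A}). It leaves the types of new alleles unspecified.

Admissibility already implies that the limit in (\ref{new}) exists. Define
$$
r_h(x)=\Gamma(1-\alpha)h^\alpha x^{-1}1_{\{x>h\}},\qquad
\Lambda^h_t(f)=\int_0^t\la r_hf,\eta_s\ra\,ds .
$$

\begin{pro}\label{div}
Let $\eta$ be admissible. Its ranked frequencies form Petrov's diffusion. There
is a continuous, adapted, nondecreasing process $\Lambda$ of finite measures on
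$S$, the cumulative diversity, such that
\begin{equation}\label{L2}
\EE\sup_{s\le t}|\Lambda^h_s(f)-\Lambda_s(f)|^2\le C_t\|f\|^2h^\alpha,
\qquad f\in C(S).
\end{equation}
If $\phi=x^\alpha f+\sum_ix^{p_i}f_i$ is a finite sum with real $p_i\ge1$ and
$f,f_i\in C(S)$, then $M(\phi)-\kappa\Lambda(f)$ is a $\phi$-martingale.
\end{pro}

\begin{proof}
Since $\sum_ix_i^m=\la x^{m-1},\eta\ra$, the first assertion follows from
(\ref{mon}), It\^o's formula and (P).

The property that $M(\phi)$ is a $\phi$-martingale is preserved under bounded
pointwise convergence of $(\phi,\hat\phi,G\phi)$. By polynomial approximation
it extends to sums of functions $\psi(x)f$ with $\psi\in C^2[0,1]$ and
$\psi(0)=0$. It then extends to $\psi=x^p$, $p\ge1$, by using
$(x+\delta)^p-\delta^p$. By smoothing the second derivative to the right of
$h$, it also extends to
$$
\psi_h(x)=\frac{1+\alpha}x\int_0^x(y^\alpha-h^\alpha)^+dy .
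$$
Substitution in (\ref{G}) gives, uniformly on $[0,1]$,
\begin{equation}\label{psi}
\begin{gathered}
\psi_h=x^\alpha+O(h^\alpha),\qquad \hat\psi_h=(1+\alpha)x^\alpha+O(h^\alpha),\\
G\psi_h=\kappa r_h-\gamma x^\alpha+O(h^\alpha).
\end{gathered}
\end{equation}
From $\EE M_t(\psi_h)=0$ we get $\EE\Lambda^h_t(1)\le C(1+t)$.

Suppose $Z=Z_0+M+V$, where $M$ is a square integrable martingale, $V$ is
continuous with total variation $|V|$, and $|Z|\le\varepsilon$. It\^o's formula
for $Z^2$ gives
\begin{equation}\label{energy}
\EE M_t^2\le\varepsilon^2+2\varepsilon\,\EE|V|_t .
\end{equation}
Apply this to $Z=\la(\psi_h-\psi_{h'})f,\eta\ra$ with $h'<h$. Here
$\varepsilon\le C\|f\|h^\alpha$, and $\EE|V|_t\le C\|f\|(1+t)$ because
$r_h\ge0$. Doob's inequality and (\ref{psi}) give (\ref{L2}) with
$\Lambda^{h'}$ in place of $\Lambda$. Along $h=2^{-n}$ the convergence is almost
sure for a countable dense set of $f$. The limit is positive and linear in $f$,
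so it defines $\Lambda$. The last assertion follows by replacing $x^\alpha$
with $\psi_h$ and letting $h\to0$.
\end{proof}

We now introduce mutation. A \emph{mutation semigroup} is a semigroup
$(T_t)_{t\ge0}$ of positive operators on $C(S)$, with $T_t1=1$, such that
$t\mapsto T_tf$ is norm continuous on $[0,\infty)$. We do not require that
$T_0=I$. Thus $T_0$ is a projection, with range $\mathcal R$ and kernel
$\mathcal N$. Let $B$ be the generator of the semigroup on $\mathcal R$, let
$R_\lambda=\int_0^\infty e^{-\lambda t}T_t\,dt$, and put
$$
\mathcal B=\{(f,g)\in D(B)\times C(S):T_0g=Bf\}
=\{(R_\lambda u,\lambda R_\lambda u-u):u\in C(S)\}.
$$
The second description holds for every $\lambda>0$. The main examples are the
conservative Feller semigroups, for which $T_0=I$ and $\mathcal B$ is the graph
of $B$, and the parent independent semigroup $T_tf\equiv\nu_0(f)$.

Let $\mathcal C$ be the span of $\mathcal C_0$ and the functions
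$$
f-\kappa^{-1}x^\alpha g,\qquad (f,g)\in\mathcal B .
$$
For $u(\eta)=F(\la\phi,\eta\ra)$, with $\phi\in\mathcal C$ and
$F\in C^2(\mathbf R)$, define
\begin{equation}\label{gen}
Lu(\eta)=F'(\la\phi,\eta\ra)\la G\phi,\eta\ra
+\tfrac12F''(\la\phi,\eta\ra)\la\hat\phi,\hat\phi\ra_\eta .
\end{equation}
Both $u$ and $Lu$ are continuous on $E$. The mutation semigroup enters only
through the domain.

A continuous process solves the martingale problem for $L$ exactly when
$M(\phi)$ is a $\phi$-martingale for all $\phi\in\mathcal C$. The
approximations in the last proof are unaffected by adding a fixed function to
$\phi$. Hence an equivalent condition is that $\eta$ is admissible and
\begin{equation}\label{MP}
M(\phi)-\Lambda(g)\ \text{ is a $\phi$-martingale whenever }
(f,g)\in\mathcal B,\ \phi\in f+\mathcal C_0 .
\end{equation}
Moreover, terms $x^pf_1$ with $p\ge1$ and $x^\alpha f_2$ may be added to
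$\phi$, provided $g$ is replaced by $g+\kappa f_2$. For $\phi=f$, condition
(\ref{MP}) is (\ref{new}). For $\phi=0$ it says that $\Lambda(g)=0$ for
$g\in\mathcal N$.

Put $E_T=E$ if $T_0=I$, and $E_T=E_0$ otherwise.

\begin{thm}\label{main}
For every mutation semigroup and every initial law on $E_T$, the martingale
problem for $L$ has a continuous solution, which is unique in law. It is a
strong Markov process on $E_T$, and its ranked frequencies form Petrov's
diffusion. Its moments are given by the recursion (\ref{dual}) below. If
$T_0=I$, it is a Feller process on $E$.
\end{thm}

\begin{proof}
Existence is proved in Section 3. Let $\eta$ be any continuous solution. It
stays in $E_T$ by (E). We compute its moments.

\medskip\noindent
\emph{Step 1: the moment equations.}
Write $z_j=(x_j,\xi_j)$ and $\Delta_k=\{x\in[0,1]^k:\sum_jx_j\le1\}$. Sample
$k$ individuals from a state $\eta$, and let $\eta^{(k)}$ be the law of
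$(z_1,\dots,z_k)$ restricted to the event that their alleles are distinct.
Individuals in the dust always count as distinct. This is a symmetric measure
on $\Delta_k\times S^k$. M\"obius inversion over the partitions $\pi$ of
$\{1,\dots,k\}$ gives
\begin{equation}\label{mob}
\Phi(\eta):=\eta^{(k)}(\phi_1\otimes\cdots\otimes\phi_k)
=\sum_\pi\prod_{b\in\pi}(-1)^{|b|-1}(|b|-1)!\,
\Big\la x^{|b|-1}\prod_{j\in b}\phi_j,\eta\Big\ra .
\end{equation}
Thus $\eta^{(k)}$ is continuous in $\eta$, and the measures
$m^k_t=\EE\eta_t^{(k)}$, $k\ge1$, determine the law of $\eta_t$.

Fix $0\le a\le k$ and put $w=(x_1\cdots x_a)^\alpha$. Consider functions
\begin{equation}\label{F}
F=q(x)\prod_{j=1}^kf_j(\xi_j),\qquad
f_j\in\mathcal N\ (j\le a),\quad f_j\in D(B)\ (j>a),
\end{equation}
where $q$ is a polynomial. For $j>a$ let $B_j$ denote $B$ acting on $\xi_j$.
We claim that
\begin{equation}\label{mom}
\begin{split}
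m^k_t(wF)=m^k_0(wF)&+\int_0^t\big\{m^k_s\big(w(G_{k,a}-c_{k,a})F\big)
+m^{k-1}_s\big(J(wF)\big)\big\}ds\\
&+\sum_{j>a}\int_0^t\zeta_j(ds,wB_jF).
\end{split}
\end{equation}
Here, with $e_j=1+\alpha1_{\{j\le a\}}$ and $|e|=k+a\alpha$,
\begin{align*}
G_{k,a}q&=\frac12\sum_{j,l}x_j(\delta_{jl}-x_l)\partial_j\partial_lq
+\sum_j\Big(e_j-\frac\alpha2-\Big(|e|+\frac\theta2\Big)x_j\Big)\partial_jq\\
&\qquad+\sum_{j>a}\frac{\alpha+\theta x_j}{2x_j}\big(q|_{x_j=0}-q\big),\\
c_{k,a}&=\tfrac12\big\{|e|(|e|-1)+a(1+\alpha)\theta\big\},\\
JF(z_1,\dots,z_{k-1})&=\frac12\sum_{j=1}^k\sum_{l=1}^{k-1}(\alpha+\theta x_l)\,
F(z_1,\dots,z_{j-1},(0,\xi_l),z_j,\dots,z_{k-1}),\\
\zeta_j(ds,dz)&=\EE\big[\eta_s^{(k-1)}\big(d(z_l)_{l\ne j}\big)\,
\delta_0(dx_j)\,\Lambda(ds,d\xi_j)\big].
\end{align*}
For $k=1$ we take $J=0$ and $\eta^{(0)}=1$.

To prove the claim, let $q$ be a monomial, so that
$wF=\phi_1\otimes\cdots\otimes\phi_k$, and apply It\^o's formula to
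(\ref{mob}). A block with $|b|\ge2$ has exponent at least one in $x$, so it
carries no $\Lambda$-term. Neither does a singleton $j\le a$, since
$\Lambda(f_j)=0$. The coefficient of $\la\phi_j,\eta\ra$ in (\ref{mob}) is
$\Phi_j=\eta^{(k-1)}(\otimes_{l\ne j}\phi_l)$. Hence the singletons $j>a$ give
the last term of (\ref{mom}).

The remaining drift is a continuous function on $E$, so it suffices to compute
it at a state with finitely many alleles and no dust. There
$\Phi=\sum\prod_jx_{i_j}\phi_j(x_{i_j},\xi_{i_j})$, the sum being over distinct
$i_1,\dots,i_k$. By (\ref{G}) and the chain rule, the drift equals
$$
A\Phi+\frac12\sum_i(\alpha+\theta x_i)\sum_j\phi_j(0,\xi_i)\Phi_j ,
$$
where $A$ acts on the frequencies with the types held fixed. For
$W=\prod_jx_j^{e_j}$, direct differentiation gives
$$
A(Wq)=W\Big\{(G_{k,a}-c_{k,a})q-\sum_{j>a}\frac{\alpha+\theta x_j}{2x_j}\,q|_{x_j=0}\Big\}.
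$$
In the double sum of the preceding display, the terms in which $i$ differs
from all the indices in $\Phi_j$ cancel the last sum here. The other terms add
up to $\eta^{(k-1)}(J(wF))$. This proves (\ref{mom}).

We also need that, weakly as finite measures on $[0,t]\times\Delta_k\times S^k$,
\begin{equation}\label{trace}
r_h(x_j)\,m^k_s(dz)\,ds\longrightarrow\zeta_j(ds,dz)\qquad(h\to0).
\end{equation}
Note that $xr_h(x)=O(h^\alpha)$. So, with an error $O(h^\alpha)$, we may drop
the requirement that the $j$-th allele differs from the others, and we may set
$x_j=0$ in a test function that is polynomial in $x_j$. For a product test
function we are left with $\EE\int_0^tY_s\,\Lambda^h(ds,f)$, where $Y$ is a
bounded continuous process. This tends to $\EE\int_0^tY_s\,\Lambda(ds,f)$ by
(\ref{L2}), because the variations of $\Lambda^h(f)$ are bounded in $L^2$.

\medskip\noindent
\emph{Step 2: the lineages and their local times.}
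The operator $G_{k,a}$ maps polynomials to polynomials, does not raise degrees,
and annihilates constants. It satisfies the positive maximum principle on
$\Delta_k$. Indeed, at a maximum point the second order term is nonpositive,
since it is tangential to the face containing the point. The jump terms with
$x_j>0$ are nonpositive, since $\alpha+\theta x_j>0$. A jump term with $x_j=0$
equals $-\frac\alpha2\partial_jq$, and we include it in the drift. The drift
then points into $\Delta_k$: its $j$-th component is at least $1-\alpha$ when
$x_j=0$, and its components sum to at most $-(k\alpha+\theta)/2$ when
$\sum_jx_j=1$. The range condition holds on each finite dimensional space of
polynomials of bounded degree. By \cite[Theorems 4.2.2 and 4.2.7]{EK86}, the
closure of $G_{k,a}$ generates a Feller semigroup $H_t$, with a c\`adl\`ag
process $X=(X_1,\dots,X_k)$.

For $j>a$ and a function $\psi$ of $x_j$ alone,
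$G_{k,a}\psi=G\psi-(|e|-1)(\hat\psi-\psi)$. So the last formula of
(\ref{psi}) holds for $G_{k,a}$, with $\gamma'=\gamma+(|e|-1)\alpha$ in place
of $\gamma$. Put
$$
\bar r_h=h^{-1}\int_h^{2h}r_y\,dy,\qquad
\ell^h_j(t)=\int_0^t\bar r_h(X_j(s))\,ds .
$$
The function $\bar r_h$ is continuous, and (\ref{trace}) holds for it too. The
argument based on (\ref{energy}) shows that $\ell^h_j$ converges in $L^2$ to a
continuous nondecreasing process $\ell_j$. The convergence is uniform on
compact time intervals and in the starting point. It also shows that
\begin{equation}\label{lt}
X_j(t)^\alpha+\gamma'\int_0^tX_j(s)^\alpha ds-\kappa\ell_j(t)
\quad\text{is a martingale.}
\end{equation}
For $F$ as in (\ref{F}) define
$$
Q_tF(x,\xi)=\prod_{j\le a}f_j(\xi_j)\;
\EE_x\Big[q(X(t))\prod_{j>a}T_{\ell_j(t)}f_j(\xi_j)\Big],
$$
and define $Q^h_t$ in the same way with $\ell^h_j$. The law of
$(X(t),\ell^h(t))$ is weakly continuous in $(t,x)$, because $X$ is Feller. Also
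$\|T_sf_j-T_{s'}f_j\|\le|s-s'|\,\|Bf_j\|$. Hence $Q^h_tF\to Q_tF$ uniformly for
bounded $t$, and $Q_tF(z)$ is continuous in $(t,z)$.

\medskip\noindent
\emph{Step 3: solution of the moment equations.}
We show that, with $c=c_{k,a}$,
\begin{equation}\label{dual}
m^k_t(wF)=e^{-ct}m^k_0(wQ_tF)
+\int_0^te^{-c(t-s)}m^{k-1}_s\big(J(wQ_{t-s}F)\big)\,ds .
\end{equation}
Introduce the measures
$$
\tilde m_t=e^{ct}w\,m^k_t,\qquad\tilde\zeta_j=e^{cs}w\,\zeta_j,\qquad
\sigma(ds)=\delta_0(ds)\,w\,m^k_0+e^{cs}w\,(m^{k-1}_sJ)\,ds .
$$
For fixed $f_j$ and bounded degree, (\ref{mom}) is a finite linear system.
Variation of constants gives
\begin{equation}\label{mild}
\tilde m_t(F)=\int_{[0,t]}\sigma(ds,H_{t-s}F)
+\sum_{j>a}\int_0^t\tilde\zeta_j(ds,B_jH_{t-s}F).
\end{equation}
Let $\mathcal V$ be the closed span of the products $\otimes_jf_j$ in
(\ref{F}) for the norm $\|F\|+\sum_{j>a}\|B_jF\|$. By density, (\ref{mild})
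holds for all $F\in C(\Delta_k;\mathcal V)$.

It suffices to prove (\ref{dual}) when $f_j\in D(B^2)$ for $j>a$. Put
$$
u_s=Q^h_{t-s}F,\qquad v_s=\sum_{j>a}\bar r_h(x_j)\,Q^h_{t-s}B_jF .
$$
Both are continuous maps from $[0,t]$ to $C(\Delta_k;\mathcal V)$, and
$B_ju_s=Q^h_{t-s}B_jF$. Differentiating
$\prod_{j>a}T_{\ell^h_j(t)-\ell^h_j(s)}f_j$ in $s$ and using the Markov property
of $X$, we get
$$
u_s=H_{t-s}F+\int_s^tH_{s'-s}v_{s'}\,ds'.
$$
Apply (\ref{mild}) at time $s'$ to $v_{s'}$, integrate over $s'\in[0,t]$, and
add (\ref{mild}) itself. The result is
$$
\tilde m_t(F)=\int_{[0,t]}\sigma(ds,Q^h_{t-s}F)
+\sum_{j>a}\int_0^t\big\{\tilde\zeta_j(ds)-\bar r_h(x_j)\tilde m_s\,ds\big\}
\big(Q^h_{t-s}B_jF\big).
$$
As $h\to0$, the integrands converge uniformly to continuous functions. The last
sum therefore tends to zero by (\ref{trace}), and (\ref{dual}) follows.

\medskip\noindent
\emph{Step 4: conclusion.}
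Suppose that $m^{k-1}$ is determined by the initial law. If $T_0=I$, then
(\ref{dual}) with $a=0$ determines $m^k_t$. If $T_0\ne I$, there is no dust, so
$w>0$ almost everywhere for $m^k_t$. Then (\ref{dual}) determines the
$x$-marginal of $(\otimes_jf_j)\,m^k_t$ for all $a$ and all $f_j$ as in
(\ref{F}). This determines $m^k_t$, because $m^k_t$ is symmetric and
$\mathcal N+D(B)$ is dense in $C(S)$.

Thus the law of $\eta_t$ is a measurable function of the initial law. The class
of continuous solutions is stable under shifting by a bounded stopping time and
conditioning on the past. Uniqueness and the strong Markov property follow as
in \cite[Theorem 4.4.2]{EK86}. If $T_0=I$, induction in (\ref{dual}) shows that
$m^k_t$ is continuous in $(t,\eta_0)$, which gives the Feller property.
\end{proof}

\begin{rem}
For $T_0=I$, formula (\ref{dual}) has a genealogical reading. The rate
$c_{k,0}=\binom k2$ is that of Kingman's coalescent, and $X_j$ is the frequency
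of the allele carried by the $j$-th lineage. It jumps to zero when the lineage
founds a new allele. The local time $\ell_j$ measures the number of such
events, and the type of the lineage runs on this clock.
\end{rem}

For diffuse mutation, such as Brownian motion on a compact manifold, the type
distribution alone is a Markov process. For a probability measure $\mu$ on $S$,
put $\iota(\mu)=\int\delta_{(\mu\{\xi\},\xi)}\,\mu(d\xi)\in E$.

\begin{pro}
Suppose that $T_0=I$ and that $T_t(\xi,\cdot)$ has no atoms for $t>0$ and
$\xi\in S$. If $\eta_0=\iota(\mu_0)$, then $\eta_t=\iota(\mu_t)$ almost surely
for each $t$. Thus $(\mu_t)$ is a continuous measure-valued Markov process, and
its ranked atoms have the finite dimensional distributions of Petrov's diffusion.
\end{pro}

\begin{proof}
It suffices to show that $m^2_t\{\xi_1=\xi_2\}=0$. This holds at $t=0$. Use
(\ref{dual}) with $k=2$, $a=0$, as an identity between measures. We have
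$$
Q_t(z,\{\xi_1=\xi_2\})\le1_{\{\xi_1=\xi_2\}}\mathbf P_x\{\ell_1(t)=\ell_2(t)=0\},
$$
and $m^1_sJ$ is carried by $\{x_1x_2=0\}$. So we need only show that
$\tau=\inf\{t:\ell_j(t)>0\}$ vanishes when $X_j(0)=0$. Stopping (\ref{lt})
shows that $X_j=0$ on $[0,\tau\wedge t]$. Since
$G_{2,0}x_j=1-\alpha-(2+\theta)x_j$, we obtain
$0=\EE X_j(\tau\wedge t)=(1-\alpha)\EE(\tau\wedge t)$.
\end{proof}

The mean type distribution can be found in closed form. For $\lambda>0$ define
$s_1,s_2$ by $(p+s_1)(p+s_2)=(p+1)(p+\theta)+2\lambda$. They are real or
complex conjugate, with real parts greater than $-\alpha$. Set
$$
\Psi(\lambda)=\frac{\lambda\,\Gamma(\alpha+s_1)\Gamma(\alpha+s_2)}
{\Gamma(\alpha)\Gamma(1+s_1)\Gamma(1+s_2)}>0 .
$$

\begin{pro}\label{mean}
Suppose that $\mu_0=\delta_\xi$. Then for $f\in C(S)$,
$$
\int_0^\infty\lambda e^{-\lambda t}\,\EE\la f,\mu_t\ra\,dt
=(1-\omega)f(\xi)+\omega\,\Psi(\lambda)R_{\Psi(\lambda)}f(\xi).
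$$
The constant $\omega=\Psi(\lambda)\,\EE\int_0^\infty e^{-\lambda t}\Lambda(dt,1)$
is positive and does not depend on the mutation semigroup. It equals one if
$\eta_0$ is pure dust. In particular, distinct mutation semigroups give
distinct processes.
\end{pro}

\begin{proof}
Put $\bar\mu=\EE\int_0^\infty e^{-\lambda t}\mu_t\,dt$ and
$\bar\Lambda=\EE\int_0^\infty e^{-\lambda t}\Lambda(dt)$. Suppose first that
$f(\xi)=0$, and let $y(p)=\int_0^\infty e^{-\lambda t}m^1_t(x^pf)\,dt$. By
(\ref{mon}),
$$
(p+s_1)(p+s_2)\,y(p)=(p+1)(p-\alpha)\,y(p-1),\qquad p=1,2,\dots.
$$
Hence, for these $p$,
$$
y(p)=\bar\mu(f)\,\frac{\Gamma(p+2)\Gamma(p+1-\alpha)\Gamma(1+s_1)\Gamma(1+s_2)}
{\Gamma(1-\alpha)\Gamma(p+1+s_1)\Gamma(p+1+s_2)} .
$$
Both sides are bounded and analytic for $\mathrm{Re}\,p>0$, the right side
being $O(|p|^{-\alpha-\theta})$. By Carlson's theorem they agree at $p=\alpha$.
Proposition \ref{div} gives $(\lambda+\gamma)y(\alpha)=\kappa\bar\Lambda(f)$.
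Since $2(\lambda+\gamma)=(\alpha+s_1)(\alpha+s_2)$, this reads
$\lambda\bar\mu(f)=\Psi\bar\Lambda(f)$. Therefore
$$
\lambda\bar\mu=\Psi\bar\Lambda+(1-\omega)\delta_\xi .
$$
For pure dust the computation applies to every $f$, so $\omega=1$.

By (\ref{MP}), $\lambda\bar\mu(f)-f(\xi)=\bar\Lambda(g)$ for
$(f,g)\in\mathcal B$. Thus $\bar\Lambda(\Psi f-g)=\omega f(\xi)$, that is,
$\bar\Lambda=\omega\,\delta_\xi R_\Psi$. This gives the formula. The process
$\Lambda(1)$ depends only on the frequencies. If it vanished, we would have
$m^1_t(x^\alpha)\le e^{-\gamma t}$, whereas
$m^1_t(x)\to(1-\alpha)/(1+\theta)$. So $\omega>0$, and the processes determine
$R_\Psi$, hence $\mathcal B$ and the semigroup.
\end{proof}

As $\lambda\to\infty$ we have
$\Psi(\lambda)\sim2^{\alpha-1}\lambda^\alpha/\Gamma(\alpha)$. So, starting from
dust, the mean follows a time-fractional version of the mutation equation, of
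order $\alpha$ at short times.

\section{Finite Population Model}

Consider $N$ individuals divided into $K$ alleles with sizes $n_i$, frequencies
$x_i=n_i/N$ and types $\xi_i$. Let $P_N$ be a Markov kernel on $S$. Allele $i$
produces
\begin{itemize}
\item an individual of the same allele at rate $\frac N2(n_i-\alpha)$;
\item an individual of a new allele, with type drawn from $P_N(\xi_i,\cdot)$,
at rate $\frac N2(\alpha+\theta x_i)$.
\end{itemize}
The newborn replaces one of the $N$ individuals, chosen uniformly. Let
$\eta^N$ be the resulting $E$-valued process. Without types it is, up to the
time parametrization, Petrov's chain \cite{Pe}. The parameter $\alpha$ is a
rate of innovation per allele and not per individual, as in the models of
speciation in \cite{EAOW}. Define
$$
B_N=\frac\alpha2N^\alpha(P_N-I),\qquad
\Lambda^N_t=N^{-\alpha}\int_0^t\sum_i\Big(1+\frac\theta\alpha x_i(s)\Big)\delta_{\xi_i(s)}\,ds .
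$$

\begin{thm}\label{lim}
Suppose that for some mutation semigroup
\begin{equation}\label{res}
\|(I-B_N)^{-1}f-R_1f\|\to0,\qquad f\in C(S),
\end{equation}
and that $\eta^N_0$ converges in law to an $E_T$-valued $\eta_0$. Then
$(\eta^N,\Lambda^N)$ converges in law to $(\eta,\Lambda)$ in the Skorokhod
topology, where $\eta$ is a continuous solution of the martingale problem for $L$.
\end{thm}

\begin{proof}
For a function $\phi$ put
$\hat\phi_n=n\phi(\frac nN,\cdot)-(n-1)\phi(\frac{n-1}N,\cdot)$. Allele $i$
gains an individual at rate $\frac N2(n_i-\alpha)(1-x_i)$. It loses one at that
rate plus $\frac N2(\alpha+\theta x_i)$. Hence the drift of $\la\phi,\eta^N\ra$ is
\begin{equation}\label{LN}
\frac12\sum_i\Big\{(n_i-\alpha)(1-x_i)\big(\hat\phi_{n_i+1}-\hat\phi_{n_i}\big)
+(\alpha+\theta x_i)\big(P_N\hat\phi_1-\hat\phi_{n_i}\big)\Big\}(\xi_i).
\end{equation}
We use this in three cases.

(a) If $\phi=f(\xi)$ is bounded, the integrated drift is $\Lambda^N_t(B_Nf)$.

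(b) If $\phi\in\mathcal C_0$, Taylor's formula shows that the drift is
$\la G\phi,\eta^N\ra+O(K/N)$.

(c) Let $\phi=\psi^N(x)f$, where $\psi^N$ is defined by
$$
\hat\psi^N_n=d_n:=(1+\alpha)N^{-\alpha}\frac{\Gamma(n)}{\Gamma(n-\alpha)} .
$$
Then $d_n=(1+\alpha)(n/N)^\alpha+O(N^{-\alpha})$ and
$\psi^N=x^\alpha+O(N^{-\alpha})$, uniformly. Moreover
$(n-\alpha)(d_{n+1}-d_n)=\alpha d_n$ and $\alpha d_1/2=\kappa N^{-\alpha}$. So
the integrated drift is exactly
$$
\kappa\Lambda^N_t(P_Nf)-\frac{\alpha+\theta}2\int_0^t\sum_ix_id_{n_i}f(\xi_i)\,ds,
$$
and its second term is $-\gamma\int_0^t\la x^\alpha f,\eta^N_s\ra ds+O(tN^{-\alpha})$.

In all three cases the jumps are $O(1/N)$ and the total jump rate is
$N(N+\theta)/2$. The martingale parts therefore have uniformly Lipschitz
predictable quadratic variations and bounded fourth moments. They are
$C$-tight, that is, tight with continuous limit points. A birth within allele
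$i$ together with a death in allele $l$ occurs at rate
$\frac{N^2}2(x_i-\alpha/N)x_l$, and new alleles appear at rate $O(NK)$. So for
a sum $\phi$ of functions from (a) and (b), the predictable quadratic
variation has derivative
\begin{equation}\label{qv}
\la\hat\phi,\hat\phi\ra_{\eta^N}+O(K/N).
\end{equation}

By (c) with $f=1$, the variables $\Lambda^N_t(1)$ are bounded in $L^2$. Hence
$\EE\int_0^tK_s\,ds=O(N^\alpha)$, and the errors $O(K/N)$ are negligible. By
(a), $\sup_{s\le t}|\Lambda^N_s(B_Nf)|$ is bounded in $L^2$ for fixed $f$, so
\begin{equation}\label{same}
\sup_{s\le t}|\Lambda^N_s(P_Nf)-\Lambda^N_s(f)|\to0\quad\text{in }L^2 .
\end{equation}

We next prove tightness. By (b), $\la\phi,\eta^N\ra$ is $C$-tight for
$\phi\in\mathcal C_0$. By uniform approximation the same holds for every
continuous $\phi$ that vanishes at $x=0$. Then (c) shows that $\Lambda^N(1)$,
and hence $\Lambda^N$, is $C$-tight. By (b), (\ref{qv}) and (P), the ranked
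frequencies converge to Petrov's diffusion.

It remains to treat $\la f,\mu^N\ra$. For $u\in C(S)$ put
$f_N=(I-B_N)^{-1}u$. Then, uniformly,
\begin{equation}\label{graph}
(f_N,B_Nf_N)\to(R_1u,R_1u-u).
\end{equation}
By (a), $\la R_1u,\mu^N\ra$ is $C$-tight. This suffices if $T_0=I$, since the
range of $R_1$ is then dense. If $T_0\ne I$, let $\chi_\delta=(1-x/\delta)^+$.
The quantity $\la\chi_\delta,\eta\ra$ is a continuous function of the ranked
frequencies, and it decreases to the mass of the dust as $\delta\downarrow0$.
Along Petrov's diffusion started in $\nabla_\infty$, it tends to zero locally
uniformly in time, by (E) and Dini's theorem. Since
$\la(1-\chi_\delta)f,\eta^N\ra$ is $C$-tight for each $\delta$, so is
$\la f,\mu^N\ra$. As $E$ is compact, $(\eta^N,\Lambda^N)$ is $C$-tight.

Let $(\eta,\Lambda^*)$ be a limit point, with its natural filtration. The moment
bounds allow us to pass to the limit in the martingale identities. By (b) and
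(\ref{qv}), $\eta$ is admissible. By (c) and (\ref{same}),
$M(x^\alpha f)-\kappa\Lambda^*(f)$ is a martingale. Proposition \ref{div} then
shows that $\Lambda^*(f)-\Lambda(f)$ is a continuous martingale of finite
variation. Hence $\Lambda^*=\Lambda$. Finally (a), (b), (\ref{qv}) and
(\ref{graph}) give (\ref{MP}). The uniqueness proved in Section 2 identifies
the limit.
\end{proof}

This also completes the proof of Theorem \ref{main}. Given a mutation
semigroup, take $P_N=T_{1/b_N}$ with $b_N=\alpha N^\alpha/2$. Then
$$
(I-B_N)^{-1}=\sum_{n\ge0}\frac{b_N^n}{(1+b_N)^{n+1}}P_N^n,
$$
so (\ref{res}) holds. For $\eta^N_0$ take the state formed by a sample of $N$
individuals from $\eta_0$.

If $T_0=I$, condition (\ref{res}) holds whenever $B_Nf\to Bf$ uniformly on a
core. For example, symmetric steps $\pm N^{-\alpha/2}$ on a circle give
$Bf=\frac\alpha4f''$. The next result describes the phase transition.

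\begin{cor}\label{phase}
Let $P$ be a Feller kernel on $S$ and
$P_N=(1-\varepsilon_N)I+\varepsilon_NP$, where $0\le\varepsilon_N\le1$ and
$c_N=\frac\alpha2N^\alpha\varepsilon_N\to c\in[0,\infty]$.

(i) If $c<\infty$, then Theorem \ref{lim} applies with $T_0=I$ and $B=c(P-I)$.

(ii) If $c=\infty$ and $P$ has a unique invariant probability measure $\nu_0$,
then it applies with the parent independent semigroup $T_tf\equiv\nu_0(f)$. This
includes the case $P_N=P$.
\end{cor}

\begin{proof}
Part (i) is clear. In (ii), the probability measures
$\pi=\delta_\xi(I-B_N)^{-1}$ satisfy $|\pi(Pf-f)|\le2\|f\|/c_N$. Every weak limit
point, along any sequence of points $\xi$, is therefore $\nu_0$. This gives
(\ref{res}).
\end{proof}

For finitely many types, Theorem \ref{main} contains every possible limit.

\begin{cor}
Let $S$ be finite and let $(P_N)$ be arbitrary. Every subsequence has a further
subsequence along which (\ref{res}) holds for some mutation semigroup. The
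processes $\eta^N$ converge in law from every one-allele initial state if and
only if the matrices $(I-B_N)^{-1}$ converge.
\end{cor}

\begin{proof}
The stochastic matrices $\lambda(\lambda-B_N)^{-1}$ are locally equicontinuous
in $\lambda>0$. Along a subsequence they converge to stochastic matrices
$\lambda R_\lambda$ satisfying the resolvent equation. The $R_\lambda$ have a
common range $\mathcal R$ and a common kernel $\mathcal N$, and
$\lambda R_\lambda\to I$ on $\mathcal R$ as $\lambda\to\infty$. Hence
$C(S)=\mathcal R\oplus\mathcal N$. It follows that
$R_\lambda=(\lambda-B)^{-1}T_0$, where $T_0$ is the projection on $\mathcal R$
and $B$ acts on $\mathcal R$. The matrices
$T_t=e^{tB}T_0=\lim_n(\frac ntR_{n/t})^n$ are stochastic. This proves the first
assertion. The second follows from it, Theorem \ref{lim} and Proposition
\ref{mean}.
\end{proof}

\section{Stationary Model}

Let $\beta$ denote the law $Beta(1-\alpha,\alpha+\theta)$. Let
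$\widetilde\Pi_{\alpha,\theta,\nu_0}$ be the law on $E$ of
$\sum_i\rho_i\delta_{(\rho_i,\xi_i)}$, with $\rho_i$ and $\xi_i$ as in Section 1.
Under it, $\mu$ has law $\Pi_{\alpha,\theta,\nu_0}$.

\begin{thm}\label{stat}
(i) A stationary law of $\eta$ is determined by its mean type distribution
$\nu$, and $\nu$ is invariant for $(T_t)$.

(ii) Let $T_0=I$. Then every invariant probability measure $\nu$ arises in this
way. If $T_tf\to\nu(f)$ pointwise for all $f\in C(S)$, then $\eta_t$ converges in
law to the corresponding stationary law from every initial state.
\end{thm}

\begin{proof}
(i) By (P), the frequencies of a stationary solution have law
$PD(\alpha,\theta)$. So there is no dust, and the $x$-marginal of $m^1$ is
$\beta$. By stationarity $\EE\Lambda_t=t\Lambda^\circ$ for a finite measure
$\Lambda^\circ$. By (\ref{MP}), $\Lambda^\circ(g)=0$ for all
$(f,g)\in\mathcal B$, so $\Lambda^\circ$ is invariant. Proposition \ref{div}
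gives $\gamma m^1(x^\alpha f)=\kappa\Lambda^\circ(f)$ and
$$
(n+\alpha+\theta)\,m^1(x^{\alpha+n}f)=n\,m^1(x^{\alpha+n-1}f),\qquad n\ge1 .
$$
Hence $m^1=\beta\otimes\nu$, with $\nu=\Lambda^\circ/\Lambda^\circ(1)$. For
$k\ge2$ we have $c_{k,a}>0$. Letting $t\to\infty$ in (\ref{dual}) therefore
determines $m^k$ from $m^{k-1}$.

(ii) If $m^1_t$ converges, then by (\ref{dual}) and induction every $m^k_t$
converges. The law of $\eta_t$ then converges, and its limit is stationary by
the Feller property. So we need only study $m^1_t=m^1_0Q_t$.

For $k=1$ and $a=0$, formula (\ref{mon}) shows that $\beta$ is invariant for $H_t$ and
that $H_tq\to\beta(q)$ uniformly, first for polynomials and then for continuous
$q$. If $\nu$ is invariant, the initial law $\widetilde\Pi_{\alpha,\theta,\nu}$
gives $m^1_t=\beta\otimes\nu$ for all $t$. This proves the first assertion.

The uniform convergence of $H_t$ gives
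$t^{-1}\int_0^tX(s)^\alpha ds\to\beta(x^\alpha)$ in $L^2$. The martingale in
(\ref{lt}) has second moment $O(1+t)$, by (\ref{energy}). Hence
$\ell_1(t)\to\infty$ in probability. If $T_tf\to\nu(f)$ pointwise, it follows
that $Q_t(qf)\to\beta(q)\nu(f)$ pointwise. This proves the second assertion.
\end{proof}

We now show that the two parameter Dirichlet process is the universal
equilibrium above the critical scale.

\begin{thm}\label{univ}
For $T_tf\equiv\nu_0(f)$, the only stationary law is
$\widetilde\Pi_{\alpha,\theta,\nu_0}$, and it is reversible. In the setting of
Corollary \ref{phase}(ii), any stationary versions of $\eta^N$ converge in law
to this reversible process. In particular their type distributions converge in
law to $\Pi_{\alpha,\theta,\nu_0}$.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{stat}(i). Take first
$P_N(\xi,\cdot)=\nu_0$. The newborn then joins allele $i$ with probability
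$(n_i-\alpha)/(N+\theta)$. Otherwise it founds an allele whose type has law
$\nu_0$. This is the prediction rule for sampling from
$\widetilde\Pi_{\alpha,\theta,\nu_0}$ (\cite[Section 3.2]{Pi}). A sample of size
$N+1$ is exchangeable and the total jump rate is constant. So the law of a
sample of size $N$ is reversible for $\eta^N$. Theorem \ref{lim} transfers
stationarity and reversibility to the limit.

Now let $\eta^N$ be stationary, with $P_N$ as in Corollary \ref{phase}(ii), and
pass to a subsequence along which $\eta^N_0$ converges in law on $E$. The
convergence of the ranked frequencies in the proof of Theorem \ref{lim} did not
use the absence of dust. Their limit is a stationary Petrov diffusion, so
$\eta_0\in E_0$ almost surely. Theorem \ref{lim} now shows that the limit is a
stationary solution, and this solution is unique.
\end{proof}

\begin{rem}
At $\alpha=0$ the same Moran model with $P_N=P$ converges to (\ref{FV}) with
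$B=\frac\theta2(P-I)$, and the limit remembers all of $P$. For any $\alpha>0$ it
remembers only $\nu_0$. The existence of a diffusion with stationary law
$\Pi_{\alpha,\theta,\nu_0}$ and Petrov's frequencies is due to
\cite{FRSW1,FRSW2}. The point of Theorem \ref{univ} is the universality, and we
do not need or prove a pathwise identification with their construction.
\end{rem}

At the critical scale the situation is different. The next theorem is a two
parameter analogue of \cite{LSY}. It shows that these equilibria cannot be
obtained from symmetric Dirichlet forms.

\begin{thm}
Consider a stationary solution with mean type distribution $\nu$, and suppose
that $\nu((Bf)^2)>0$ for some $f\in D(B)$. Then it is not reversible. Moreover,
its stationary law is not a mixture of the laws
$\widetilde\Pi_{\alpha,\theta,\nu_0}$ over $\nu_0$.
\end{thm}

\begin{proof}
For such a mixture, $m^2$ is a product of a measure in $x$ and a measure in
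$\xi$. We first show that reversibility has the same consequence. Let
$u=\la x^if_1,\eta\ra$ and $v=\la x^jf_2,\eta\ra$, with integers $i,j\ge1$.
Stationarity and reversibility give
$$
2\,\EE[vLu]+(i+1)(j+1)\,\EE\big[\la x^{i+j}f_1f_2,\eta\ra-uv\big]=0 .
$$
Put $y(i,j)=m^2(x_1^ix_2^j\,f_1\otimes f_2)$, so that
$\EE[uv]=y(i,j)+\beta(x^{i+j+1})\nu(f_1f_2)$. The terms containing $\beta$
cancel, because $(n+\theta)\beta(x^n)=(n-\alpha)\beta(x^{n-1})$. What remains is
$$
(i-\alpha)\,y(i-1,j)=(i+j+1+\theta)\,y(i,j),
$$
and the symmetric relation holds in $j$. Thus $y(i,j)$ is a multiple of
$y(1,1)$ by a constant that does not depend on $f_1,f_2$. Since there is no
dust, $m^2$ is a product.

Suppose then that $m^2=\pi\otimes\nu_2$, with $\nu_2$ a probability measure on
$S^2$. The stick-breaking order is the size-biased order (\cite{PY}), so
$\pi(q)=\EE[(1-U_1)\,q(U_1,(1-U_1)U_2)]$. By (\ref{trace}),
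$\zeta_j=ds\otimes\pi_j\otimes\nu_2$. Here $\pi_1$ is a positive multiple of
$\delta_0\otimes Beta(1-\alpha,\theta+2\alpha)$, and $\pi_2$ is its mirror image.

Write (\ref{mom}) for $k=2$, $a=0$ and $f_1,f_2\in D(B)$. Subtract
$\nu_2(f_1\otimes f_2)$ times the same equation for $f_1=f_2=1$. Since $q$ is
arbitrary, we obtain an identity between measures on $\Delta_2$:
$$
\big\{\nu(f_1f_2)-\nu_2(f_1\otimes f_2)\big\}\,\beta J
+\nu_2(Bf_1\otimes f_2)\,\pi_1+\nu_2(f_1\otimes Bf_2)\,\pi_2=0 .
$$
On the face $\{x_1=0,\ x_2=x>0\}$ the measure $\pi_2$ vanishes. The densities of
$\beta J$ and $\pi_1$ there are proportional to
$$
(\alpha+\theta x)\,x^{-\alpha}(1-x)^{\alpha+\theta-1}
\qquad\text{and}\qquad x^{-\alpha}(1-x)^{2\alpha+\theta-1}.
$$
These are linearly independent, because $0<\alpha<1$. Hence
$\nu_2(f_1\otimes f_2)=\nu(f_1f_2)$ and $\nu_2(Bf_1\otimes f_2)=0$. Since $D(B)$
is dense in $\mathcal R$ and $Bf_1\in\mathcal R$, it follows that
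$\nu((Bf_1)^2)=0$ for every $f_1\in D(B)$. This contradicts the hypothesis.
\end{proof}

Finally, we show that the classical Fleming--Viot process lies on the boundary
$\alpha=1$ of the family.

\begin{pro}
Fix $\theta>-1$ and a mutation semigroup with $T_0=I$. Let
$\eta_0=\delta_0\otimes\mu_0$. As $\alpha\uparrow1$, the process $(\mu_t)$
converges in law to the Fleming--Viot process (\ref{FV}) with mutation operator $B$.
\end{pro}

\begin{proof}
By (\ref{mon}), $\EE\la x,\eta_t\ra\le(1-\alpha)/(1+\theta)$. Put
$\chi=(x^\alpha-x)/(1-\alpha)$, so that $0\le\chi\le x^\alpha\log(1/x)$. We have
$$
\hat\chi=(1+\alpha)\chi-x,\qquad
G\chi=-1-\gamma\chi+\frac{1+\theta-\gamma}{1-\alpha}\,x .
$$
So $\chi$, $\hat\chi$ and $G\chi+1$ are $O(\sqrt x)$, uniformly for $\alpha$
near one. Also $\kappa/(1-\alpha)\to1$. Proposition \ref{div}, applied to
$\chi f$, now gives
$$
\Lambda_t(f)-\int_0^t\la f,\mu_s\ra\,ds\to0\quad\text{in }L^2 .
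$$
For $f\ge0$ the first term is nondecreasing and the second is uniformly
Lipschitz. The convergence is therefore locally uniform in probability. By
(\ref{MP}), the laws of $(\mu_t)$ are tight and every limit solves the
martingale problem (\ref{FV}), which is well posed (\cite{EK93}).
\end{proof}

\end{document}
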